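# The Sharp Constant for Spanning Trees with Low Crossing Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Welzl and of Chazelle and Welzl states that any $n$ points in the plane have a spanning tree that every line crosses $O(\sqrt n)$ times, and that this order is optimal. We determine the leading constant. In the worst case, the smallest crossing number of a spanning tree is $(2/\sqrt3+o(1))\sqrt n$, and that of a perfect matching is $(1/\sqrt3+o(1))\sqrt n$. The main step is a sharp packing inequality for nested families of moats in an arrangement of lines.

## 1. Introduction

Let $P$ be a set of $n$ points in the plane, and let $G$ be a graph on $P$ drawn with straight edges. The *crossing number* $\operatorname{cr}(G)$, also called the stabbing number, is the largest number of edges met by a line that avoids $P$. Define

$$
\tau(n)=\max_{|P|=n}\ \min_{T}\operatorname{cr}(T),\qquad \nu(n)=\max_{|P|=n}\ \min_{M}\operatorname{cr}(M),
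$$

where $T$ ranges over the spanning trees of $P$ and $M$ over its perfect matchings. Whenever perfect matchings are discussed, $n$ is even. The growth rate of these quantities is classical.

**Theorem 1 (Welzl 1988, Chazelle and Welzl 1989).** *Both $\tau(n)$ and $\nu(n)$ are $\Theta(\sqrt n)$.*

The known proofs leave a constant factor between the upper and lower bounds. To our knowledge, even the convergence of $\tau(n)/\sqrt n$ has been open. We close the gap for both problems.

**Theorem 2 (Main result).** *As $n\to\infty$,*

$$
\frac{2}{\sqrt3}\sqrt n-O(1)\ \le\ \tau(n)\ \le\ \frac{2}{\sqrt3}\sqrt n+O\big(n^{1/4}(\log n)^{1/2}\big), \tag{1}
$$

$$
\frac{1}{\sqrt3}\sqrt n-O(1)\ \le\ \nu(n)\ \le\ \frac{1}{\sqrt3}\sqrt n+O\big(n^{3/8}(\log n)^{1/4}\big). \tag{2}
$$

The lower bounds are short. We place one point in each triangle of a line arrangement with many triangles and average over its lines.

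For the upper bounds, we put weights on lines and measure an edge by the total weight of the lines that cross it. The length of a minimum spanning tree is then an integral of the number of components of a threshold graph. These components form a nested family, and we charge disjoint sets of vertices of the arrangement to its members. Single points receive enough vertices by a known bound on $(\le k)$-edges. Larger components may receive too few, and we show that the deficit is covered by slack at the points they contain. An exchange argument then gives one tree, or one matching, that is good for all lines at once.

Section 2 discusses earlier work. Sections 3 and 4 establish the lower and the upper bounds, respectively.

## 2. Literature Review

Welzl (1988) and Chazelle and Welzl (1989) introduced spanning trees with low crossing number for range searching and constructed them by iterative reweighting. Welzl (1992) reviews the planar case, and Matoušek (1991) gives efficient constructions. Applications include ray shooting (Agarwal 1992) and discrepancy (Matoušek et al. 1993). Kaplan et al. (2012) give a proof by polynomial partitioning, and Csikós and Mustafa (2026) give a recent sampling approach for set systems. Asano et al. (2003) bound the total number of crossings with a given set of barriers. These results determine the worst case only up to constant factors.

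The work closest to ours is that of Har-Peled (2009), which, like Fekete et al. (2008), uses linear programming. He replaces weighted lines by perturbed copies and packs disjoint disks in the resulting arrangement. He then applies the lemma of Welzl (1992) that a disk of radius $r$ contains at least $\binom{r+1}{2}$ vertices. We follow this outline, but we pack nested moats, in the sense of Jünger and Pulleyblank (1995). We also replace Welzl's lemma by the $(\le k)$-edge bound of Lovász et al. (2004) and Ábrego and Fernández-Merchant (2005), which is three times larger. Our main new ingredient is the treatment of moats around more than one point, with no loss in the constant.

Integrating over the components of threshold graphs is a known technique. It is used by Avram and Bertsimas (1992) for random spanning trees and by Dong and Cao (2026) for random tours. Rounding fractional trees and matchings with a lower-order loss is also known (Chekuri et al. 2010, 2011). We give a direct potential argument for this step, which shares with the latter paper the device of cutting alternating paths into short pieces.

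## 3. Derivation of the Lower Bound

An arrangement is *simple* if no three of its lines have a common point. We apply the usual averaging argument to the following arrangements.

**Lemma 1 (Füredi and Palásti 1984).** *For every $m\ge5$, some simple arrangement of $m$ lines in the real projective plane has at least $m(m-3)/3$ triangular faces.*

**Proposition 1.** *For every $n\ge2$ there is a set $P$ of $n$ points such that every graph on $P$ with $e$ edges has crossing number at least $2e/(\sqrt{3n}+4)$.*

*Proof.* Let $m=\lceil\sqrt{3n}\rceil+3$, so the arrangement of Lemma 1 has at least $n$ triangles. No two triangles share an edge. Indeed, suppose that the ends of a shared edge lie on two further lines $\ell'$ and $\ell''$. Both triangles then have $\ell'\cap\ell''$ as their third vertex, so $\ell'$ carries only two vertices. But it carries $m-1$.

Choose a generic line at infinity, select $n$ triangles, and put a point in the interior of each. A segment between two of these points crosses at least two of the $m$ lines, since otherwise the two triangles would coincide or share an edge. A graph with $e$ edges therefore has at least $2e$ crossings with the $m$ lines, and one of the lines accounts for at least $2e/m$ of them. ∎

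Taking $e=n-1$ and $e=n/2$ proves the lower bounds in (1) and (2).

## 4. Derivation of the Upper Bound

Section 4.1 introduces the tools, and Section 4.2 proves the packing inequality. Section 4.3 applies it to a fixed weighting of lines. Sections 4.4 and 4.5 complete the proofs of (1) and (2).

### 4.1. Preliminaries

**Definition 1.** Let $\mu$ be a probability distribution on finitely many lines that avoid $P$. The *crossing distance* $d(u,v)$ is the total $\mu$-weight of the lines that separate $u$ from $v$. For an edge set $G$, write $d(G)=\sum_{uv\in G}d(u,v)$.

The function $d$ satisfies the triangle inequality and takes values in $[0,1]$. A family of sets is *laminar* if any two of its members are disjoint or nested.

**Definition 2.** A *moat packing* for $d$ is a laminar family of nonempty sets $S\subseteq P$ with widths $y_S\ge0$ such that

$$
\sum_{S:\ |S\cap\{u,v\}|=1}y_S\le d(u,v)\qquad\text{for all distinct }u,v\in P.
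$$

Its *depth* is $\max_{v\in P}\sum_{S\ni v}y_S$.

We will count vertices on the unit sphere. Consider a simple arrangement of $m$ great circles, so that the circles are distinct and no three have a common point. Its *vertices* are the intersection points of the circles, and they form $\binom m2$ antipodal pairs.

For points $x,y$ of the sphere, let $\delta(x,y)$ be the number of circles that have $x$ and $y$ strictly on opposite sides. Clearly $\delta(-x,-y)=\delta(x,y)$. At most two circles pass through any point $x$, so

$$
\delta(u,v)\le\delta(u,x)+\delta(x,v)+2. \tag{3}
$$

We use the following published bound. A short proof is given by Aichholzer et al. (2007).

**Lemma 2 (Lovász et al. 2004, Ábrego and Fernández-Merchant 2005).** *Consider $m$ points in the plane, no three collinear, and an integer $k$ with $0\le k<(m-2)/2$. At least $3\binom{k+2}{2}$ pairs of the points span a line that has at most $k$ of the points in one of its open half-planes.*

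Its dual form bounds the size of a disk.

**Lemma 3.** *Let $v$ lie on no circle, and let $\rho\ge0$ be an integer with $2\rho<m$. At least $\frac32\rho^2$ vertices $z$ satisfy $\delta(z,v)<\rho$.*

*Proof.* Assume $\rho\ge1$. Choose normals $a_1,\dots,a_m$ to the circles with $\langle a_i,v\rangle=1$. These points lie in an affine plane, and no three are collinear because the arrangement is simple.

If a vertex $z$ lies on circles $i$ and $j$, then $\langle\cdot,z\rangle$ vanishes in this plane exactly on the line $a_ia_j$. Moreover, $\delta(z,v)$ is the number of points $a_l$ with $\langle a_l,z\rangle<0$. Thus $z$ and $-z$ correspond to the two open half-planes bounded by that line. Lemma 2 with $k=\rho-1$ gives at least $3\binom{\rho+1}{2}\ge\frac32\rho^2$ of the required vertices. ∎

### 4.2. The packing inequality

**Theorem 3.** *Let $d$ be a crossing distance on $n$ points. Every moat packing of depth at most $R$ satisfies*

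$$
\sum_S y_S\le(1+2R)\sqrt{n/3}. \tag{4}
$$

We first prove a discrete version. In Lemmas 4–6, we fix a simple arrangement of $m$ great circles and a set $P$ of $n$ points of the sphere that lie on no circle. We also fix a nonempty laminar list $\mathcal F$ of nonempty subsets of $P$, in which repetitions are allowed. Each point belongs to at most $h$ members of $\mathcal F$, and we assume the following.

- **(A)** For distinct $u,v\in P$, the number of members containing exactly one of $u,v$ is strictly less than $\delta(u,v)$.
- **(B)** For all $u,v\in P$, including $u=v$, we have $\delta(u,-v)>2h$.

Write $S\prec S'$ if $S\subsetneq S'$, or if the two members are equal as sets and $S$ is listed first. The members that contain a given point form a chain under $\prec$.

For $v\in S$, let $r_v(S)$ be the number of members $S'\prec S$ that contain $v$. Thus $0\le r_v(S)<h$. Let $\rho_v$ be the number of members equal to $\{v\}$. On these members, $r_v$ takes the values $0,\dots,\rho_v-1$. On the other members containing $v$, it takes distinct values that are at least $\rho_v$.

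For each member $S$, define

$$
f_S(x)=\min_{v\in S}\big(\delta(x,v)-r_v(S)\big),\qquad Z_S=\{z:\ z\text{ is a vertex and }f_S(z)=0\}.
$$

So $Z_S$ consists of the vertices on the boundary of a union of disks centered at the points of $S$.

**Lemma 4.** $\sum_{S\in\mathcal F}|Z_S|\le\binom m2$.

*Proof.* We first show that the sets $Z_S$ are pairwise disjoint. If $S\prec S'$, then $r_v(S')\ge r_v(S)+1$ for every $v\in S$. Hence $f_{S'}\le f_S-1$, and $Z_S\cap Z_{S'}=\varnothing$.

Now let $S\cap S'=\varnothing$, and suppose that $z\in Z_S\cap Z_{S'}$. There are $u\in S$ and $v\in S'$ with $\delta(z,u)=r_u(S)$ and $\delta(z,v)=r_v(S')$. By (3),

$$
\delta(u,v)\le r_u(S)+r_v(S')+2.
$$

On the other hand, at least $r_u(S)+1$ members contain $u$ and are subsets of $S$. Likewise, at least $r_v(S')+1$ members contain $v$ and are subsets of $S'$. This contradicts (A).

Finally, suppose that $z\in Z_S$ and $-z\in Z_{S'}$, where possibly $S=S'$. Then $\delta(z,u)\le h-1$ and $\delta(z,-v)\le h-1$ for some $u,v\in P$. By (3), $\delta(u,-v)\le2h$, which contradicts (B). The union of the sets $Z_S$ therefore contains at most one vertex from each antipodal pair. ∎

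Taking $u=v$ in (B) gives $m>2h\ge2\rho_v$. Lemma 3 then handles the singleton members:

$$
\sum_{S\in\mathcal F:\ S=\{v\}}|Z_S|=\#\{z:\delta(z,v)<\rho_v\}\ge\tfrac32\rho_v^2. \tag{5}
$$

The next lemma handles all other members.

**Lemma 5.** *If $u$ and $v$ are distinct points of a member $S$, then*

$$
|Z_S|\ge r_u(S)+\rho_u+r_v(S)+\rho_v.
$$

*Proof.* Call a circle of the arrangement *near* if it contains a point $x$ with $f_S(x)\le0$. We show that $|Z_S|$ is at least the number of near circles, and then we count near circles.

The vertices on a circle cut it into open arcs, and each function $\delta(\cdot,w)$ with $w\in P$ is constant on each arc. Let two consecutive arcs $e,e'$ meet at a vertex $z$. Exactly one other circle passes through $z$. Hence $\delta(e,w)$ and $\delta(e',w)$ differ by one, and $\delta(z,w)$ is the smaller of them. It follows that

$$
|f_S(e)-f_S(e')|\le1,\qquad f_S(z)=\min\{f_S(e),f_S(e')\}. \tag{6}
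$$

By (6), a near circle has an arc $e$ with $f_S(e)\le0$. The antipodal arc satisfies $f_S(-e)\ge1$. Otherwise, a point $x\in e$ would satisfy $\delta(x,w)\le h-1$ and $\delta(x,-w')\le h-1$ for some $w,w'\in S$, contrary to (3) and (B).

Each of the two routes along the circle from $e$ to $-e$ therefore passes from an arc of value $0$ to an arc of value $1$. By (6), the vertex at such a passage lies in $Z_S$. So every near circle contains at least two vertices of $Z_S$. Since a vertex lies on exactly two circles, $|Z_S|$ is at least the number of near circles.

To count them, write $r_u=r_u(S)$ and $r_v=r_v(S)$. Note that $v\ne-u$ by (B). The half of a great circle that runs from $u$ through $v$ to $-u$ meets each of the $m$ circles exactly once. List the circles in this order, breaking ties arbitrarily.

The number of circles before $v$ is $\delta(u,v)$, which exceeds $\rho_u+\rho_v$ by (A). The number after $v$ is $\delta(v,-u)$, which exceeds $r_u+r_v$ by (B). The following four blocks of the list are therefore disjoint:

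1. the first $\rho_u$ circles;
2. the last $\rho_v$ circles before $v$;
3. the first $r_v$ circles after $v$;
4. the last $r_u$ circles.

Let $x$ be the point at which a circle meets the half-circle. In the first block, $\delta(x,u)<\rho_u\le r_u$. In the second and third blocks, $\delta(x,v)<r_v$. In the fourth block, $\delta(-x,u)=\delta(x,-u)<r_u$, and $-x$ lies on the same circle as $x$. All circles in the four blocks are thus near. ∎

Inequality (5) supplies about $3r$ vertices per level at radius $r$, whereas Lemma 5 may supply only about $2r$. A shortfall can occur only when the numbers $\rho_v$ are small, and in that case the singleton members leave slack. The next proof makes this precise.

**Lemma 6.** $|\mathcal F|\le m\sqrt{n/3}+n/2$.

*Proof.* Fix $t>0$ and write $a_+=\max\{a,0\}$. We bound $\sum_S(3t-|Z_S|)$ by charging its terms to the points of $P$.

By (5), the members equal to $\{v\}$ contribute at most

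$$
3t\rho_v-\tfrac32\rho_v^2=\tfrac32t^2-\tfrac32(t-\rho_v)^2. \tag{7}
$$

If $|S|\ge2$, then Lemma 5, applied to any two points of $S$, gives

$$
3t-|Z_S|\le\sum_{v\in S}\big(\tfrac32t-r_v(S)-\rho_v\big)_+.
$$

Fix $v$ and put $s=(\frac32t-2\rho_v)_+$. The values $r_v(S)$ that occur here are distinct integers, each at least $\rho_v$. These members therefore charge $v$ at most

$$
\sum_{j\ge0}(s-j)_+\le s+\frac{s^2}{2}\le\tfrac32t+\tfrac98(t-\rho_v)^2, \tag{8}
$$

where the last step uses $s\le\frac32(t-\rho_v)_+$.

Since $\frac98\le\frac32$, the right-hand sides of (7) and (8) add up to at most $\frac32(t^2+t)$. Summing over $v$ and applying Lemma 4, we obtain

$$
3t|\mathcal F|\le\frac{m^2}{2}+\frac{3n}{2}(t^2+t).
$$

The choice $t=m/\sqrt{3n}$ gives the claim. ∎

*Proof of Theorem 3.* Assume that some width is positive. By adding lines of weight zero, we may also assume that every two points of $P$ are separated by one of the given lines. Project the plane centrally onto the open upper hemisphere. Lines become great circles, and separation is preserved.

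Let $Q$ be a large integer and let $h=\lfloor QR\rfloor$. Take $\lceil Q\mu(\ell)\rceil+1$ copies of each given line $\ell$, together with $2h+1$ copies of the equator. Perturb these circles into a simple arrangement without moving any of them across a point of $P$. The number of circles is $m=Q(1+2R)+O(1)$, where the implied constants in this proof do not depend on $Q$.

Form $\mathcal F$ by listing each set $S$ of the packing $\lfloor Qy_S\rfloor$ times. Every point lies in at most $h$ members. Condition (A) holds because $\delta(u,v)\ge Qd(u,v)+1$ for $u\ne v$. Condition (B) holds because every copy of the equator separates $u$ from $-v$. Lemma 6 gives

$$
Q\sum_Sy_S\le Q(1+2R)\sqrt{n/3}+O(1).
$$

Dividing by $Q$ and letting $Q\to\infty$ proves (4). ∎

### 4.3. Trees and matchings for a fixed crossing distance

**Proposition 2.** *For every crossing distance $d$ on $n$ points, a minimum spanning tree $T^*$ satisfies*

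$$
d(T^*)\le\frac{2}{\sqrt3}\sqrt n+5n^{1/4}.
$$

*Proof.* Let $G_r$ be the graph on $P$ whose edges are the pairs with $d(u,v)\le2r$, and let $c(r)$ be its number of components. By Kruskal's algorithm, exactly $c(r)-1$ edges of $T^*$ are longer than $2r$. Hence

$$
d(T^*)=2\int_0^\infty\big(c(r)-1\big)\,dr. \tag{9}
$$

Fix $R>0$. Let $y_S$ be the measure of the set of $r\in[0,R]$ for which $S$ is a component of $G_r$. These components form a laminar family. Two points $u,v$ can lie in different components only when $r<d(u,v)/2$, and for each such $r$ at most two components contain exactly one of them. We thus have a moat packing of depth $R$, and Theorem 3 gives

$$
\int_0^Rc(r)\,dr\le(1+2R)\sqrt{n/3}. \tag{10}
$$

For the rest of the integral, let $0<r\le\frac12$ and choose one point from each component of $G_r$. Singleton moats of width $r$ form a packing on these $c(r)$ points. Theorem 3 gives $r\,c(r)\le2\sqrt{c(r)/3}$, that is, $c(r)\le4/(3r^2)$. For $r\ge\frac12$ we have $c(r)=1$. Combining these facts with (9) and (10),

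$$
d(T^*)\le2(1+2R)\sqrt{n/3}+\frac{8}{3R}.
$$

Take $R=n^{-1/4}$ and note that $4/\sqrt3+8/3<5$. ∎

For a matching $M$ that need not be perfect, let $U(M)=n-2|M|$ be the number of unmatched points.

**Proposition 3.** *Let $n$ be even. For every crossing distance $d$ and every $R>0$, there is a matching $M^*$ with*

$$
d(M^*)+R\,U(M^*)\le(1+2R)\sqrt{n/3}.
$$

*Proof.* Take the complete graph on $P$ with lengths $d$, and join a new vertex $o$ to every point by an edge of length $R$. A $P$-*join* is an edge set whose vertices of odd degree are exactly the points of $P$.

We use the theorem of Edmonds and Johnson (1973); see Schrijver (2003, Chapter 29). It states that the minimum length of a $P$-join equals the maximum of $\sum_Sy_S$ over weights $y_S\ge0$ on the odd subsets $S\subseteq P$, subject to

$$
\sum_{S:\ |S\cap e|=1}y_S\le\text{length}(e)\qquad\text{for every edge }e.
$$

Moreover, the maximum is attained with laminar support. Here each cut is represented by its side not containing $o$.

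The constraints for edges inside $P$ make such a solution a moat packing. The constraints for edges at $o$ bound its depth by $R$. By Theorem 3, some $P$-join has length at most $(1+2R)\sqrt{n/3}$.

This join contains $n/2$ edge-disjoint paths whose ends pair up the points of $P$. A path through $o$ has length at least $2R$, and we leave its ends unmatched. Any other path has length at least the distance between its ends, and we put that pair into $M^*$. ∎

### 4.4. The upper bound for spanning trees

Let $\mathcal L$ contain one line for each partition of $P$ into two nonempty parts by a line that avoids $P$. Then $|\mathcal L|\le n^2$. For a graph $G$ on $P$, let $x_\ell(G)$ be the number of its edges crossed by $\ell$. Given $\eta>0$, define

$$
\Phi(G)=\frac1\eta\ln\sum_{\ell\in\mathcal L}e^{\eta x_\ell(G)},\qquad \mu_G(\ell)=e^{\eta(x_\ell(G)-\Phi(G))}.
$$

Thus $\mu_G$ is a probability distribution on $\mathcal L$.

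**Lemma 7.** *Let $d$ be the crossing distance of $\mu_G$. Then*

$$
\operatorname{cr}(G)\le d(G)+\frac{2\ln n}{\eta}. \tag{11}
$$

*Suppose that $G'$ is obtained from $G$ by deleting a set $B$ of edges and adding a set $A$ of new edges. If $|A|,|B|\le j$ and $\varepsilon=\eta j\le1$, then*

$$
\Phi(G')-\Phi(G)\le(1+\varepsilon)\,d(A)-(1-\varepsilon)\,d(B). \tag{12}
$$

*Proof.* Average the identity $\Phi(G)=x_\ell(G)-\eta^{-1}\ln\mu_G(\ell)$ with respect to $\mu_G$. The first term averages to $d(G)$, and the entropy of $\mu_G$ is at most $\ln|\mathcal L|$. Since $\operatorname{cr}(G)\le\Phi(G)$, this proves (11).

For (12), put $a_\ell=x_\ell(A)$ and $b_\ell=x_\ell(B)$. We use $\ln s\le s-1$ for $s>0$ and $e^s\le1+s+s^2$ for $|s|\le1$. These give

$$
\Phi(G')-\Phi(G)=\frac1\eta\ln\sum_\ell\mu_G(\ell)e^{\eta(a_\ell-b_\ell)}\le\sum_\ell\mu_G(\ell)\big(a_\ell-b_\ell+\eta(a_\ell-b_\ell)^2\big).
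$$

The claim follows from $(a_\ell-b_\ell)^2\le j(a_\ell+b_\ell)$. ∎

*Proof of the upper bound in (1).* Let $\eta=n^{-1/4}(\ln n)^{1/2}$, with $n$ so large that $\eta\le\frac12$. Choose a spanning tree $T$ that minimizes $\Phi$. Let $d$ be the crossing distance of $\mu_T$, and let $T^*$ be a minimum spanning tree for $d$.

By the exchange theorem of Brualdi (1969), there is a bijection $\varphi:T\setminus T^*\to T^*\setminus T$ such that $T-e+\varphi(e)$ is a spanning tree for every $e\in T\setminus T^*$. The minimality of $T$ and (12) with $j=1$ give

$$
(1-\eta)\,d(e)\le(1+\eta)\,d(\varphi(e)).
$$

Summing over $e$ and adding the common edges yields $(1-\eta)d(T)\le(1+\eta)d(T^*)$. By (11) and Proposition 2,

$$
\operatorname{cr}(T)\le\frac{1+\eta}{1-\eta}\Big(\frac{2}{\sqrt3}\sqrt n+5n^{1/4}\Big)+\frac{2\ln n}{\eta}=\frac{2}{\sqrt3}\sqrt n+O\big(n^{1/4}(\log n)^{1/2}\big).\qquad∎
$$

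### 4.5. The upper bound for perfect matchings

Replacing a path by the segment between its ends never increases the number of crossings with a line. We can therefore double a spanning tree, shortcut an Euler tour, and keep alternate edges. By (1), this gives an absolute constant $K$ with

$$
\nu(s)\le K\sqrt s\qquad\text{for all even }s. \tag{13}
$$

*Proof of the upper bound in (2).* Set

$$
E=n^{3/8}(\ln n)^{1/4},\qquad R=\frac1E,\qquad k=\Big\lceil\frac{n}{E^2}\Big\rceil,\qquad\eta=\frac{\ln n}{E},\qquad\varepsilon=\eta(k+1).
$$

Then $\varepsilon=O(E/\sqrt n)$, and we take $n$ so large that $\varepsilon\le\frac12$. Among all matchings, perfect or not, choose $M$ to minimize $\Phi(M)+R\,U(M)$. Let $d$ be the crossing distance of $\mu_M$, and let $M^*$ be given by Proposition 3.

The components of the symmetric difference of $M$ and $M^*$ are alternating paths and cycles. In each component, divide the edges of $M^*$ into consecutive groups of $k$ edges, where the last group may be smaller. For a group $A$, let $B$ be the set of edges of $M$ that share an endpoint with an edge of $A$. Then $|B|\le k+1$. For a component that consists of a single edge of $M$, let $A=\varnothing$ and let $B$ consist of that edge.

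In every case, $(M\setminus B)\cup A$ is a matching. The minimality of $M$ and (12) with $j=k+1$ give

$$
0\le(1+\varepsilon)d(A)-(1-\varepsilon)d(B)+2R\big(|B|-|A|\big). \tag{14}
$$

Every edge of $M^*\setminus M$ belongs to exactly one set $A$. Every edge of $M\setminus M^*$ belongs to one or two sets $B$, and it belongs to two only if it joins two different groups. A component with $g\ge2$ groups contains at most $g$ such joining edges and at least $gk/2$ edges of $M^*$. Hence there are at most $2|M^*|/k\le n/k$ joining edges in total, and

$$
\sum 2\big(|B|-|A|\big)\le U(M^*)-U(M)+\frac{2n}{k}.
$$

Summing (14) over all pairs $(A,B)$ and adding the common edges of $M$ and $M^*$, we obtain

$$
(1-\varepsilon)\big(d(M)+R\,U(M)\big)\le(1+\varepsilon)\big(d(M^*)+R\,U(M^*)\big)+\frac{2Rn}{k}.
$$

By (11) and Proposition 3,

$$
\operatorname{cr}(M)+R\,U(M)\le\frac{(1+\varepsilon)(1+2R)\sqrt{n/3}+2Rn/k}{1-\varepsilon}+\frac{2\ln n}{\eta}=\sqrt{n/3}+O(E).
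$$

Finally, use (13) to match the remaining $U(M)$ points. This increases the crossing number by at most

$$
K\sqrt{U(M)}\le R\,U(M)+\frac{K^2}{4R}.
$$

Since $1/R=E$, the resulting perfect matching has crossing number at most $\sqrt{n/3}+O(E)$. ∎

## 5. Conclusion

The worst-case crossing numbers of spanning trees and perfect matchings in the plane are asymptotic to $2\sqrt{n/3}$ and $\sqrt{n/3}$, respectively. One packing inequality gives both upper bounds, and the triangles of the Füredi–Palásti arrangements attain both constants.

The constant for spanning cycles remains open. We can add to a tree from (1) a matching from (2) on its vertices of odd degree and shortcut an Euler tour, as in Christofides' algorithm. This gives a cycle with crossing number at most $(\sqrt3+o(1))\sqrt n$, while Proposition 1 gives the lower bound $(2/\sqrt3)\sqrt n-O(1)$. We also do not know the true order of the error terms in Theorem 2, or the constants for hyperplanes in higher dimensions.
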